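\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\col}{\operatorname{col}}

\begin{document}
\title{$(0,0,0,k,\ldots,k)$-coloring of graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $(d_1,\ldots,d_r)$-coloring of a graph, each vertex of color $i$ has at most $d_i$ neighbors of color $i$.
Edwards, Kang, Kim, Oum, and Seymour proved that graphs with no $K_t$ minor are $(k,\ldots,k)$-colorable with $t-1$ colors, for some $k=k(t)$.
Hadwiger's conjecture, that one can take $k=0$, was recently disproved.
We prove that three of the colors can always be proper: for $t\geq5$, graphs with no $K_t$ minor are $(0,0,0,k,\ldots,k)$-colorable with $t-1$ colors.
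The proof does not use the Four Color Theorem, whereas a fourth zero for any one value of $t$ would imply it.
We also prove that there is a single sequence $d_1,d_2,\ldots$ such that, for every $t$, graphs with no $K_t$ minor are $(d_1,\ldots,d_{t-1})$-colorable.
Finally, we determine all pairs $(g,d)$ for which graphs with girth at least $g$ and no $K_t$ minor are $(d,k)$-colorable for some $k$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
A {\it $K_t$-model} consists of $t$ disjoint, connected, pairwise adjacent vertex sets, called {\it branch sets}, and a graph is {\it $K_t$-minor-free} if it has no $K_t$-model.
It is {\it $N$-locally $K_t$-minor-free} if all its subgraphs with at most $N$ vertices are $K_t$-minor-free.
A {\it $(d_1,\ldots,d_r)$-coloring} assigns colors $1,\ldots,r$ to the vertices so that a vertex of color $i$ has at most $d_i$ neighbors of color $i$.
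We call $d_i$ the {\it defect} of color $i$, and a color of defect $0$ is {\it proper}.

Much of the work on improper coloring asks how small some defects can be when the others only need to be bounded.

\begin{problem}\label{problem-general}
Given a class $\mathcal G$ and a number of colors, find all $d_1,\ldots,d_r$ such that, for some $k$, every graph in $\mathcal G$ is $(d_1,\ldots,d_r,k,\ldots,k)$-colorable.
\end{problem}

\begin{problem}\label{problem-girth}
Given a class $\mathcal G$, find all pairs $(g,d)$ such that, for some $k$, every graph in $\mathcal G$ with girth at least $g$ is $(d,k)$-colorable.
\end{problem}

Both problems have been studied mainly for graphs on surfaces.
The last open planar case of Problem~\ref{problem-girth}, raised by Montassier and Ochem~\cite{MO}, was $(g,d)=(5,1)$.
Choi, Choi, Jeong, and Suh~\cite{CCJS} settled it on every surface, and their paper is our starting point.
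Choi and Esperet~\cite{CE} treated further cases on surfaces, and Choi, Liu, and Oum~\cite{CLO} replaced the girth by arbitrary forbidden cycle lengths in the plane.

\begin{theorem}[\cite{CCJS,CE}]\label{thm-known}
For every surface there is a $k$ such that each graph embeddable on it is
\begin{itemize}
\item $(0,0,0,k)$-colorable,
\item $(1,k)$-colorable if its girth is at least $5$,
\item $(0,k)$-colorable if its girth is at least $7$.
\end{itemize}
\end{theorem}

The first item is derived from the Four Color Theorem, and the other two are proved by discharging.
Neither tool applies to $K_t$-minor-free graphs, where Problem~\ref{problem-general} meets Hadwiger's conjecture that $t-1$ proper colors suffice.
This conjecture holds for $t\leq 6$~\cite{RST}, but a recent preprint of OpenAI~\cite{OAI} disproves it for large $t$.
Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS} proved that $t-1$ colors of bounded defect suffice, and that $t-2$ do not.
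Van den Heuvel and Wood~\cite{HW} lowered the defect to $t-2$, and Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMW} bounded the size of the monochromatic components.
See Ossona de Mendez, Oum, and Wood~\cite{OOW} and Liu~\cite{Liu} for other excluded subgraphs and minors.
In these results on $t-1$ colors, every defect grows with $t$.

\begin{question}\label{question}
When $K_t$-minor-free graphs are colored with $t-1$ colors of bounded defect, can some of the colors be proper? How many can have a defect independent of $t$?
\end{question}

We know of no earlier result that gives even one proper color for $t\geq 7$.
Our main result gives three.

\begin{theorem}\label{thm-main}
For every $t\geq5$ there is a $k$ such that every $K_t$-minor-free graph is $(0,0,0,k,\ldots,k)$-colorable, where the total number of colors is $t-1$.
\end{theorem}

The same statement with $r$ zeros, for any one value of $t$, implies Hadwiger's conjecture for $K_{r+1}$-minor-free graphs (Proposition~\ref{prop-zeros}).
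So a fourth zero would imply the Four Color Theorem, and by~\cite{OAI} the number of zeros cannot exceed an absolute constant.
For $t=5$ we obtain a short proof that planar graphs are $(0,0,0,k)$-colorable, which to our knowledge was known only through the Four Color Theorem.

For the second part of Question~\ref{question}, we show that each color of bounded defect lowers the order of the excluded minor by one, at any prescribed scale.
It follows that the defect of the $i$th color need only depend on $i$.

\begin{theorem}\label{thm-local}
For all $t>s\geq1$ and $N$ there is a $k$ such that the vertex set of every $K_t$-minor-free graph can be partitioned into $s$ sets inducing maximum degree at most $k$ and one set inducing an $N$-locally $K_{t-s}$-minor-free graph.
\end{theorem}

\begin{theorem}\label{thm-sequence}
There is a sequence $d_1,d_2,\ldots$ of integers such that, for every $t\geq2$, every $K_t$-minor-free graph is $(d_1,\ldots,d_{t-1})$-colorable.
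\end{theorem}

The same method solves Problem~\ref{problem-girth} for excluded complete and complete bipartite minors. See Table~\ref{table}.

\begin{theorem}\label{thm-girth}
Let $p\geq3$, and let $\mathcal G$ be a minor-closed class that contains all graphs of treewidth at most $p-1$ but omits some $K_{p,q}$.
There is a $k$ such that all graphs in $\mathcal G$ with girth at least $g$ are $(d,k)$-colorable if and only if either $g\geq7$, or $g\in\{5,6\}$ and $d\geq p-2$.
\end{theorem}

\begin{table}[h]
\begin{center}
\begin{tabular}{c||c|c|c}
girth & fixed surface & no $K_{p,q}$ minor, $q\geq p\geq3$ & no $K_t$ minor, $t\geq4$\\
\hline
$3,4$ & $\times$~\cite{MO} & $\times$~\cite{MO} & $\times$~\cite{MO}\\
$5,6$ & $1$~\cite{BIMOR,CCJS} & $p-2$ & $t-3$\\
$\geq7$ & $0$~\cite{CE} & $0$ & $0$
\end{tabular}
\caption{The least $d$ for which $(d,k)$-colorings exist with $k$ bounded}
\label{table}
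\end{center}
\end{table}

Our constants are very large, and we do not improve any of the numerical bounds known for planar graphs.
Whether Theorem~\ref{thm-main} holds with four or five zeros remains open.

All upper bounds come from one greedy procedure, which can fail only by producing a large configuration that we call a bouquet.
Section~\ref{section-lemmas} bounds the size of bouquets, Section~\ref{section-procedure} describes the procedure, and Section~\ref{section-proof} combines the two.
The procedure runs along the vertex orderings of Kierstead and Yang~\cite{KY}.
The idea that many vertices with the same few neighbors force a forbidden minor is taken from~\cite{EKKOS,OOW}.

For an induced subgraph $H$ of $G$ and a vertex $u$, we write $H+u$ for $G[V(H)\cup\{u\}]$.
A {\it sunflower} is a family of sets in which all pairs have the same intersection, the {\it kernel}; the remainders of the sets are the {\it petals}.
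By the Erd\H{o}s--Rado lemma~\cite{ER}, a sufficiently large family of sets of bounded size, with repetitions allowed, contains a sunflower of any prescribed size.

\section{Structural Lemmas}\label{section-lemmas}

Let $G$ be a graph with a family of {\it good} vertex sets, which contains the empty set and is closed under taking subsets.
For positive integers $s,c,\rho$, an {\it $(s,c,\rho)$-bouquet} consists of vertex sets $R,X_1,\ldots,X_s,D,U$ with the following properties.
\begin{enumerate}[(B1)]
\item The sets $X_1,\ldots,X_s,D,U$ are pairwise disjoint, $X:=X_1\cup\cdots\cup X_s\subseteq R$, $U\cap R=\emptyset$, and $|R|\leq c$.
\item The set $D$ is good, but $D\cup\{u\}$ is not good for any $u\in U$.
\item For each $u\in U$, every vertex at distance at most $\rho$ from $u$ in $G[D\setminus R]+u$ has a neighbor in each $X_i$.
\end{enumerate}
The {\it size} of the bouquet is $|U|$.
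We consider three choices of good sets in turn.

\bigskip

In Lemmas~\ref{net-exists}--\ref{bouquet-color}, $G$ is $K_{s+4}$-minor-free, a set is good if it induces a $3$-colorable graph, and we fix an $(s,c,1)$-bouquet.

A {\it net} consists of a cycle and three disjoint paths, possibly of length $0$, each meeting the cycle exactly in its first vertex.
The last vertices of these paths are the {\it roots}.
The vertex set of a net splits into a $K_3$-model with one root in each branch set.
A {\it net for $u$} is a net in $G[D]$ whose roots are neighbors of $u$.
The first lemma is the $3$-color case of a conjecture of Holroyd, which he proved in~\cite{Hol}; we include an argument.

\begin{lemma}\label{net-exists}
Let $u\in U$ and $W\subseteq D$. If $G[W]+u$ is not $3$-colorable, then $G[W]$ contains a net for $u$.
\end{lemma}
\begin{proof}
Take $W$ minimal. Then $G[W]+u$ is $2$-connected.
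Hence $G[W]$ is connected, and for each $v\in W$ every component of $G[W]-v$ contains a neighbor of $u$.
Call $v\in W$ a {\it gate} if it is a neighbor of $u$ or a cut vertex of $G[W]$.
If every block of $G[W]$ has at most two gates, then we can $3$-color the blocks one by one along the block tree, permuting colors so that every gate gets color $1$ or $2$.
Then $u$ can get color $3$, a contradiction.

So some block has three gates $x,y,z$, and it is $2$-connected.
Take a cycle in it through $x$ and $y$.
If the cycle misses $z$, take two paths from $z$ to the cycle that share only $z$.
Either one of them ends outside $\{x,y\}$, or together they give a cycle through $x,y,z$.
In all cases the block contains a net with roots $x,y,z$.
For each root $v$ not adjacent to $u$, extend its path to a neighbor of $u$ inside a component of $G[W]-v$ that misses the block.
\end{proof}

A {\it transversal} consists of one vertex from each $X_i$.
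Suppose each $u$ in a set $U'\subseteq U$ is given a net $\Theta_u$ for $u$, with roots $v_u^1,v_u^2,v_u^3$.
This family is {\it uniform} if there is a transversal $Y_0$ contained in the neighborhood of every $u\in U'$, and each index $p\in\{1,2,3\}$ is of one of two kinds:
\begin{itemize}
\item {\it shared}: the vertex $v_u^p$ does not depend on $u$;
\item {\it private}: no $v_u^p$ is a root of $\Theta_{u'}$ with $u'\neq u$, and there is a transversal $Y_p$ contained in the neighborhood of every $v_u^p$.
\end{itemize}
We fix these transversals, and call a private index $p$ {\it critical} if $Y_p\neq Y_0$.

Every sufficiently large family of nets has a uniform subfamily of any prescribed size.
Indeed, find a sunflower among the sets of roots, discard the at most $c$ members whose petals meet $R$, and apply (B3) and the pigeonhole principle.
Let $h=4s+3$.

\begin{lemma}\label{net-free}
Consider a uniform family with $|U'|>h$. Let $u_0\in U'$, and let $\Theta$ be a net in $G[D]$ with the same roots as $\Theta_{u_0}$.
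Then there is a critical index $p$ such that $\Theta$ misses fewer than $h$ of the vertices $v_u^p$ with $u\in U'$.
\end{lemma}
\begin{proof}
Suppose not. We build a $K_{s+4}$-model, choosing at most $3s+s+3=h$ distinct vertices of $U'\setminus\{u_0\}$ along the way.

For $1\leq i\leq s$, let $Z_i$ initially consist of the vertices of $X_i$ that lie in $Y_0$ or in some $Y_p$ with $p$ private.
For each critical $p$ and each $i$, choose a new $u$ with $v_u^p\notin V(\Theta)$, and add $u$ and $v_u^p$ to $Z_i$.
These two vertices join $Y_0\cap X_i$ to $Y_p\cap X_i$, so $Z_i$ becomes connected.
Add one more new $u$ to each $Z_i$. Now $Z_1,\ldots,Z_s$ are pairwise adjacent.

Split $\Theta$ into a $K_3$-model $T_1,T_2,T_3$ with $v_{u_0}^p\in T_p$.
If $p$ is private, then $T_p$ is adjacent to every $Z_i$.
If $p$ is shared, then its root is adjacent to all of $U'$, and adding a new $u$ to $T_p$ has the same effect.
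Finally, $u_0$ is adjacent to every $Z_i$ and every $T_p$.
These $s+4$ sets are disjoint, a contradiction.
\end{proof}

\begin{lemma}\label{net-disjoint}
There is an $m_0=m_0(s,c)$ such that no $m_0$ vertices of $U$ have pairwise disjoint nets.
\end{lemma}
\begin{proof}
Otherwise there is a uniform family of $h+1$ disjoint nets. Each of them misses all roots of the others, contrary to Lemma~\ref{net-free}.
\end{proof}

\begin{lemma}\label{no-fan}
Consider a uniform family with a critical index $p$.
Let $I$ be a path in $G[D]$, and let $\Omega\subseteq(D\cup U)\setminus V(I)$ be a connected set.
Then $I$ does not have $s+3$ disjoint subpaths, each containing both a vertex with a neighbor in $\Omega$ and a vertex $v_u^p$ with $u\in U'\setminus\Omega$.
\end{lemma}
\begin{proof}
Otherwise, extend the subpaths so that they partition $I$, and add to each its vertex $u$.
We get disjoint connected sets $S_1,\ldots,S_{s+3}$, with consecutive ones adjacent.
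Choose $y\in Y_0\setminus Y_p$.
Each $S_i$ is adjacent to $\Omega$ and to all $s+1$ vertices of $Y_p\cup\{y\}$.
Add these vertices to $S_1,\ldots,S_{s+1}$, one to each.
Together with $S_{s+2}$, $S_{s+3}$, and $\Omega$, we obtain a $K_{s+4}$-model.
\end{proof}

The next lemma is the core of Theorem~\ref{thm-main}.
By Lemma~\ref{net-free}, a net cannot be rerouted around many of the other roots.
We show that this forces a long chain of $2$-cuts, and that such a chain leaves enough freedom to recolor.

\begin{lemma}\label{bouquet-color}
The size of the bouquet is bounded by a function of $s$ and $c$.
\end{lemma}
\begin{proof}
Suppose $|U|$ is sufficiently large.
For each $u\in U$ there is a component $H_u$ of $G[D]$ such that $H_u+u$ is not $3$-colorable.
By Lemma~\ref{net-exists}, $H_u$ contains a net $\Theta_u$ for $u$.
Pass to a large uniform subfamily $U'$ and fix $u_0\in U'$.

For a net $\Theta$ and a critical index $q$, let $\mu_q(\Theta)$ be the minimum of $h$ and the number of vertices $v_u^q$, $u\in U'$, that $\Theta$ misses.
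Among the nets in $G[D]$ with the same roots as $\Theta_{u_0}$, choose $\Theta$ to maximize $\sum_q\mu_q(\Theta)$.
Let $\Pi$ consist of $\mu_q(\Theta)$ missed vertices $v_u^q$ for each critical $q$, so that $|\Pi|\leq3h$.
By Lemma~\ref{net-free}, some critical $p$ has $\mu_p(\Theta)<h$.

The net $\Theta$ is the union of its three paths and three arcs of its cycle.
The interior $I$ of one of these six paths contains at least $(|U'|-h-6)/6$ of the vertices $v_u^p$.
Call these vertices {\it marked}, list them along $I$ as $a_1,\ldots,a_n$, and let $u_1,\ldots,u_n$ be the corresponding vertices of $U'$.
Let $H$ be the component of $G[D]$ containing $I$.
Since $a_\ell$ lies in $H_{u_\ell}$, we have $H_{u_\ell}=H$. Thus
\begin{equation}\label{eq-noncolorable}
\text{$H$ is $3$-colorable, but no $H+u_\ell$ is.}
\end{equation}

Call a component of $H-V(I)$ {\it special} if it meets $V(\Theta)\cup\Pi$.
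Since $\Theta-V(I)$ has at most two components, there are at most $3h+2$ special components.
A {\it jump} is a path in $H$ with both ends on $I$ and no internal vertex on $I$, such that a marked vertex lies strictly between its ends on $I$.
Every jump meets a special component.
Otherwise, rerouting $\Theta$ along the jump would give a net with the same roots that misses $\Pi$ and one more marked vertex, contrary to the choice of $\Theta$.

Let $f=4(s+3)$ and $m=2m_0+2$.
As $n$ is large, $I$ has more than $(3h+2)(s+2)$ disjoint subpaths, each containing $m(f+1)+1$ marked vertices.
By Lemma~\ref{no-fan}, a special component has neighbors in at most $s+2$ of them.
So one of these subpaths, $S$, has no neighbor in any special component. Therefore
\begin{equation}\label{eq-jump}
\text{no jump has an end in $S$.}
\end{equation}

Choose marked vertices $b_0,\ldots,b_m$ in order along $S$ so that the subpath $S_i$ strictly between $b_{i-1}$ and $b_i$ contains $f$ marked vertices.
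Let $Q_i$ be the vertex set of the component of $H-\{b_{i-1},b_i\}$ containing $S_i$, and let $P_i=H[Q_i\cup\{b_{i-1},b_i\}]$.
By~\eqref{eq-jump}, $Q_i\cap V(I)=V(S_i)$.
In particular, for $j\neq i$ the connected set $Q_j$ avoids $b_{i-1}$ and $b_i$ and is not contained in $Q_i$, so it is disjoint from $Q_i$.
Hence the $m_0+1$ graphs $P_2,P_4,\ldots,P_m$ are pairwise disjoint.

We claim that for each $i$ there is an $a_\ell$ on $S_i$ such that all neighbors of $u_\ell$ in $H$ lie in $Q_i$.
Since $H$ is connected, $H-Q_i$ has at most two components.
If the claim fails, then $2(s+3)$ of the vertices $u_\ell$ with $a_\ell$ on $S_i$ have a neighbor in the same component.
List them by increasing $\ell$, and let $\Omega$ consist of this component and the first, third, fifth, and so on.
The subpaths of $S_i$ given by consecutive pairs in the list contradict Lemma~\ref{no-fan}.
This proves the claim. Write $w_i$ for the vertex $u_\ell$ that it provides.

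If $P_i+w_i$ is not $3$-colorable, then $P_i$ contains a net for $w_i$ by Lemma~\ref{net-exists}.
So by Lemma~\ref{net-disjoint} there are even indices $i<j$ such that both $P_i+w_i$ and $P_j+w_j$ are $3$-colorable.

Take a $3$-coloring $\varphi$ of $H$ and a $3$-coloring $\psi$ of $P_j+w_j$.
Exactly one of them gives $b_{j-1}$ and $b_j$ the same color.
Otherwise, after permuting colors, they would combine into a $3$-coloring of $H+w_j$, contrary to~\eqref{eq-noncolorable}.
Consequently, every assignment of colors to $b_{j-1}$ and $b_j$ extends to a $3$-coloring of $P_j$.

Now $b_{i-1}$ and $b_i$ lie in different components of $H'=H-Q_i-Q_j$.
Indeed, a path in $H'$ from $b_i$ to $b_{i-1}$, after its last visit to the subpath of $I$ from $b_i$ to $b_{j-1}$, would continue with a jump over $S_i$ or $S_j$, contrary to~\eqref{eq-jump}.
Start with a $3$-coloring of $P_i+w_i$.
Color the components of $H'$ by $\varphi$, permuting the colors in each so as to agree at $b_{i-1}$ and $b_i$.
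Then extend the coloring to $Q_j$.
This $3$-colors $H+w_i$, contrary to~\eqref{eq-noncolorable}.
\end{proof}

\bigskip

For the second choice of good sets, let $G$ be any graph and fix positive integers $r,s,N,c$.
We use the standard device of adding edges between highly connected pairs.
Put
$$\ell_k=(N+1)^{N-k}\quad(0\leq k\leq N),\qquad M=\ell_0(N+c)^2.$$
Let $G_k$ be the graph on $V(G)$ in which distinct $x,y$ are adjacent if, after deleting any set of at most $M$ other vertices, $G$ still has a path of length at most $\ell_k$ from $x$ to $y$.
Then $G=G_N\subseteq G_{N-1}\subseteq\cdots\subseteq G_0$.

\begin{lemma}\label{links}
\begin{enumerate}[$(i)$]
\item If $k\geq1$ and $x,y$ are joined in $G_k$ by more than $M$ internally disjoint paths of length at most $N+1$, then they are adjacent in $G_{k-1}$.
\item Every subgraph of $G_0$ with at most $N+c$ vertices has a subdivision in $G$ with at most $M$ vertices.
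\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, one of the paths avoids the deleted set, and each of its edges can be replaced by a path of $G$ of length at most $\ell_k$ that also avoids it.
For $(ii)$, replace the edges one at a time by paths of length at most $\ell_0$ whose interiors avoid the vertices of the subgraph and of the earlier paths.
At most $M$ vertices are used in total.
\end{proof}

A {\it witness} is a nonempty set $W$ of at most $N$ vertices such that $G_{|W|}[W]$ has a $K_r$ minor.

\begin{lemma}\label{bouquet-local}
Call a set good if it contains no witness.
If $G$ is $M$-locally $K_{r+s}$-minor-free, then the size of an $(s,c,N)$-bouquet in $G_1$ is bounded by a function of $N$ and $c$.
\end{lemma}
\begin{proof}
Suppose $|U|$ is sufficiently large.
For each $u\in U$ choose a minimal witness $W_u\subseteq D\cup\{u\}$; it contains $u$.
Pass to a large subfamily in which the sets $W_u$ have the same size $k$ and form a sunflower with kernel $Z$ and with petals avoiding $R$.
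Note that $Z\subseteq D$.
Let $Q_u$ be the vertex set of the component of $G_k[W_u\setminus Z]$ containing $u$.
By (B3), each vertex of $Q_u$ has a $G_1$-neighbor in each $X_i$.

By the pigeonhole principle, more than $M$ of the sets $Q_u$ have the same set $Z'$ of $G_k$-neighbors in $Z$ and the same set $X'$ of $G_1$-neighbors in $X$.
By Lemma~\ref{links}~$(i)$, $Z'$ is a clique of $G_{k-1}$ and $Z'\cup X'$ is a clique of $G_0$.
Fix one such $u$ and a $K_r$-model in $G_k[W_u]$.

Suppose no branch set is contained in $Q_u$.
Then every branch set meeting $Q_u$ also meets the clique $Z'$.
So deleting $Q_u$ from the branch sets leaves a $K_r$-model in $G_{k-1}[W_u\setminus Q_u]$, and $W_u\setminus Q_u$ is a smaller witness, a contradiction.

Hence some branch set is contained in $Q_u$, and so every branch set meets $Q_u\cup Z'$.
Adding the branch sets $X'\cap X_1,\ldots,X'\cap X_s$ gives a $K_{r+s}$-model in $G_0[W_u\cup X']$.
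By Lemma~\ref{links}~$(ii)$, this contradicts the assumption on $G$.
\end{proof}

\bigskip

The third choice is used for graphs with girth at least $5$.

\begin{lemma}\label{bouquet-girth}
Let $G$ have no $4$-cycle, and call a set good if it induces maximum degree at most $d$.
If a $(1,c,2)$-bouquet is sufficiently large in terms of $c,d,q$, then there are vertices $x_0,\ldots,x_{d+1}\in X$, not necessarily distinct, and $q$ disjoint copies of $K_{1,d+1}$ in $G-X$, such that in each copy the center is adjacent to $x_0$ and the $i$th leaf is adjacent to $x_i$.
\end{lemma}
\begin{proof}
For each $u\in U$ choose a copy $S_u$ of $K_{1,d+1}$ in $G[D]+u$; it contains $u$.
Pass to a large sunflower with kernel $Z\subseteq D$ and with petals avoiding $R$.
Suppose $Z\neq\emptyset$, and take a shortest path in $S_u$ from $u$ to $Z$.
Its last vertex outside $Z$ has a neighbor in $Z$, and by (B3) it has a neighbor in $X$.
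Two vertices $u$ give the same pair of neighbors, which creates a $4$-cycle.
So $Z=\emptyset$.
By (B3), every vertex of every $S_u$ has a neighbor in $X$, and the pigeonhole principle finishes the proof.
\end{proof}

\section{Coloring Procedure}\label{section-procedure}

Given a linear order of $V(G)$ and a vertex $y$, let $R_L(y)$ consist of $y$ and all $x<y$ that are joined to $y$ by a path of length at most $L$ whose internal vertices are later than $y$.
The {\it $L$-coloring number} $\col_L(G)$ is the minimum over all orders of $\max_y|R_L(y)|$~\cite{KY}.

In this section, fix $s,c,\rho\geq1$, a family of good sets, and an order with $|R_{\rho+2}(y)|\leq c$ for all $y$.
We partition $V(G)$ into classes $A,B_1,\ldots,B_s$, which are initially empty.

\subsection{Coloring Rules}

The vertices take turns in increasing order.
A vertex may be colored before its turn, and its color never changes.
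At the turn of $y$ we apply the following two rules.

\begin{enumerate}[(R1)]
\item If $y$ is uncolored, put it in a class $B_i$ that contains no earlier neighbor of $y$.
\item Suppose that now $y\in B_i$.
Consider, one at a time, the uncolored vertices $u$ that have a neighbor $x\leq y$ in each of $B_1,\ldots,B_s$.
Put $u$ in $A$ if $A\cup\{u\}$ is good, and put $u$ in $B_i$ otherwise.
\end{enumerate}

Informally, a vertex that cannot join $A$ is charged to the class that was the last to appear in its neighborhood.
The rules have the following consequences.

\begin{itemize}
\item Rule (R1) can always be applied. A vertex with an earlier neighbor in every $B_j$ is colored by (R2) before its turn.
\item The set $A$ is good at all times.
\item If (R2) puts $u$ in $B_i$ at the turn of $y$, then $y$ is the first neighbor of $u$ in $B_i$. Otherwise the condition in (R2) would have held for $u$ at an earlier turn.
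\end{itemize}

\subsection{Claims}

\begin{claim}\label{claim-bouquet}
For each $y\in B_i$, the later neighbors of $y$ in $B_i$ form the set $U$ of an $(s,c,\rho)$-bouquet.
\end{claim}
\begin{proof}
Let $R=R_{\rho+2}(y)$ and $X_j=R\cap B_j$, and let $D$ be the set $A$ at the end of the turn of $y$. Then (B1) holds.

A vertex $u\in U$ has the earlier neighbor $y$ in its own class, so it was colored by (R2).
This happened at the turn of its first neighbor in $B_i$, which is no later than $y$.
At that moment $A\subseteq D$ and $A\cup\{u\}$ was not good. This gives (B2).
It also shows that every vertex of $D\cup U$ has a neighbor $x\leq y$ in each $B_j$.

Let $P$ be a path of length at most $\rho$ in $G[D\setminus R]+u$ from $u\in U$ to a vertex $v$.
All vertices of $P$ are later than $y$, since otherwise the first vertex of $P$ that is earlier than $y$ would lie in $R$.
Hence every neighbor $x\leq y$ of $v$ lies in $R$. This gives (B3).
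\end{proof}

\begin{claim}\label{claim-degree}
If every $(s,c,\rho)$-bouquet has size at most $m$, then each $B_i$ induces maximum degree at most $c+m$.
\end{claim}
\begin{proof}
A vertex of $B_i$ has fewer than $c$ earlier neighbors, and by Claim~\ref{claim-bouquet} it has at most $m$ later neighbors in $B_i$.
\end{proof}

\section{Proofs of Theorems}\label{section-proof}

Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{HOQRS} proved that, for $t\geq4$, every $K_t$-minor-free graph $G$ satisfies
\begin{equation}\label{eq-col}
\col_L(G)\leq\binom{t-1}{2}(2L+1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Run the procedure with $s=t-4$, $\rho=1$, and $c=7\binom{t-1}{2}$, where a set is good if it induces a $3$-colorable graph.
Then $A$ splits into three independent sets.
By Lemma~\ref{bouquet-color} and Claim~\ref{claim-degree}, each of $B_1,\ldots,B_{t-4}$ induces maximum degree bounded in terms of $t$.
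\end{proof}

Theorem~\ref{thm-local} follows from~\eqref{eq-col} and the next lemma, whose weaker hypothesis allows it to be iterated.

\begin{lemma}\label{peel}
For every $N$ there is an $L$ such that for every $c$ there are $M$ and $k$ with the following property.
Let $r,s\geq1$, and let $G$ be an $M$-locally $K_{r+s}$-minor-free graph with $\col_L(G)\leq c$.
Then $V(G)$ can be partitioned into $s$ sets inducing maximum degree at most $k$ and one set inducing an $N$-locally $K_r$-minor-free graph.
\end{lemma}
\begin{proof}
Define $\ell_1$, $M$, and $G_1$ as in Section~\ref{section-lemmas}, and let $L=(N+2)\ell_1$.
Fix an order with $|R_L(y)|\leq c$ in $G$ for all $y$.

Consider a path in $G_1$ of length at most $N+2$ from $y$ to some $x<y$, with internal vertices later than $y$.
As $c\leq M$, each of its edges can be replaced by a path of $G$ of length at most $\ell_1$ whose interior avoids $R_L(y)$.
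We get a walk in $G$ of length at most $L$ from $y$ to $x$ whose interior avoids $R_L(y)$.
The first vertex of this walk that is earlier than $y$ lies in $R_L(y)$, so it must be $x$.
Thus $x\in R_L(y)$, and $\col_{N+2}(G_1)\leq c$.

Run the procedure on $G_1$ with $\rho=N$, where a set is good if it contains no witness.
Lemma~\ref{bouquet-local} and Claim~\ref{claim-degree} bound the degrees in each $G_1[B_i]$, and hence in each $G[B_i]$.
Every set of at most $N$ vertices that induces a graph with a $K_r$ minor in $G$ is a witness, so $G[A]$ is $N$-locally $K_r$-minor-free.
\end{proof}

To remove the dependence on $t$, we must show that the coloring numbers also drop at each step.
The {\it density} of a nonempty graph $H$ is $|E(H)|/|V(H)|$.
A {\it depth-$L$ minor} is a minor whose branch sets have radius at most $L$.
We use three published results.
\begin{itemize}
\item The density of a $K_t$-minor-free graph is at most a constant $\delta_t$ (Mader~\cite{Mad}).
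\item The number $\col_L(G)$ is bounded by a function of $L$ and the maximum density of a depth-$L$ minor of $G$ (Zhu~\cite{Zhu}).
\item An $n$-vertex $K_t$-minor-free graph is the union of two induced subgraphs that share at most $t^{3/2}\sqrt n$ vertices and have at most $2n/3$ other vertices each (Alon, Seymour, and Thomas~\cite{AST}).
\end{itemize}
The next lemma is a standard consequence of the last of these.

\begin{lemma}\label{small-dense}
For every $t$ there is an $n_t$ such that every $K_t$-minor-free graph of density $\delta$ has a subgraph with at most $n_t$ vertices and density at least $\delta\exp(-2^{-t})$.
\end{lemma}
\begin{proof}
Take $n_t$ large.
While the graph has $n>n_t$ vertices, pass to the denser of the two subgraphs given by the separator theorem.
It has at most $3n/4$ vertices, and the density is divided by at most $1+t^{3/2}/\sqrt n$.
The values of $n$ decrease geometrically, so the product of these factors is at most $\exp(8t^{3/2}/\sqrt{n_t})$.
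\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sequence}]
Let $d_1=0$, $N_2=2$, and $L_2=1$.
For $r=2,3,\ldots$, define the following constants in order.
Let $L_{r+1}$ be the maximum of $L_r$ and the value $L$ of Lemma~\ref{peel} for $N=N_r$.
Let $c_{r+1}$ be Zhu's bound on $\col_{L_{r+1}}$ for graphs whose depth-$L_{r+1}$ minors have density at most $3\delta_{r+1}$.
With $M$ and $k$ given by Lemma~\ref{peel} for $N_r$ and $c_{r+1}$, put
$$d_r=k,\qquad N_{r+1}=\max\{M,\,(L_{r+1}+1)n_{r+2}^2\}.$$
None of these constants depends on $t$.

Let $G$ be $K_t$-minor-free.
We construct induced subgraphs $G=F_t\supseteq F_{t-1}\supseteq\cdots\supseteq F_2$ such that $F_r$ is $N_r$-locally $K_r$-minor-free and $V(F_{r+1})\setminus V(F_r)$ induces maximum degree at most $d_r$.
Since $F_2$ has no edges, this proves the theorem.

Suppose $F_t,\ldots,F_{r+1}$ have been constructed, where $r\geq2$.
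Put $L=L_{r+1}$, and let $H_t$ be a depth-$L$ minor of $F_{r+1}$. It is $K_t$-minor-free.
For $j=t-1,\ldots,r+1$, given a $K_{j+1}$-minor-free subgraph $H_{j+1}$ of $H_t$, let $H_j$ be its subgraph with at most $n_{j+1}$ vertices from Lemma~\ref{small-dense}.
Then $H_j$ is a depth-$L$ minor of $F_j$.
Each edge of $H_j$ needs only a path of length at most $L$ from the center of each of its two branch sets.
So $H_j$ is a minor of a subgraph of $F_j$ with at most $(L+1)n_{j+1}^2\leq N_j$ vertices, and hence it is $K_j$-minor-free.

In the end $H_{r+1}$ has density at most $\delta_{r+1}$.
As $\exp(\sum_{j\geq1}2^{-j})<3$, the density of $H_t$ is at most $3\delta_{r+1}$.
Therefore $\col_L(F_{r+1})\leq c_{r+1}$, and Lemma~\ref{peel} with $s=1$ gives $F_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-girth}]
Graphs in $\mathcal G$ are $K_{p+q}$-minor-free, so $\col_4$ is bounded on $\mathcal G$ by~\eqref{eq-col}.
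Run the procedure with $s=1$ and $\rho=2$, where a set is good if it induces maximum degree at most $d$.
By Claim~\ref{claim-degree}, it is enough to exclude the configuration of Lemma~\ref{bouquet-girth}.

Let the girth be at least $5$ and let $d=p-2$.
Any two vertices of a star are at distance at most $2$ in it, so the $p$ vertices $x_0,\ldots,x_{d+1}$ are distinct.
Contracting $q$ stars gives a $K_{p,q}$ minor, which is impossible.
If the girth is at least $7$ and $d=0$, then $x_0\neq x_1$ and two stars give a $6$-cycle, which is also impossible.
This proves sufficiency.

For $g\leq4$, Montassier and Ochem~\cite{MO} give, for all $d$ and $k$, a $K_4$-minor-free graph with girth $4$ that is not $(d,k)$-colorable. It has treewidth at most $2$, so it lies in $\mathcal G$.
It remains to construct, for $w=p-1$ and every $k$, a graph with treewidth at most $w$ and girth at least $6$ that is not $(w-2,k)$-colorable.
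As in~\cite{BIMOR,MO}, we use many parallel copies of one gadget.

Below, every star has $w$ vertices.
Start with a star $S()$.
Whenever $S(x_1,\ldots,x_{j-1})$ exists and $j<w$, create a new disjoint star $S(x_1,\ldots,x_j)$ for each of its vertices $x_j$.
Call all these stars {\it basic}.
Finally, for each sequence $(x_1,\ldots,x_w)$ with $x_j$ in $S(x_1,\ldots,x_{j-1})$ for all $j$, create $wk+1$ {\it extra} stars, and join the $j$th vertex of each to $x_j$.

In a $(w-2,k)$-coloring, every star has a vertex of color $2$.
So there is a sequence $(x_1,\ldots,x_w)$ as above that is entirely of color $2$.
Its extra stars give some $x_j$ more than $k$ neighbors of color $2$, a contradiction.

Every cycle passes through an extra star.
Each passage uses at least three edges and joins two different basic stars, so a cycle has at least two passages. Thus the girth is at least $6$.
To bound the treewidth, join all vertices of $S(x_1,\ldots,x_j)$ to $x_1,\ldots,x_j$, and join the center of each extra star to its whole sequence.
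Delete the stars in the reverse order of their creation, with leaves before centers.
At its deletion, each vertex has a neighborhood that is a clique with at most $w$ vertices.
So the treewidth is at most $w$.
\end{proof}

We end with the limit on the number of proper colors mentioned in the introduction. The construction follows~\cite{EKKOS}.

\begin{proposition}\label{prop-zeros}
Suppose some $K_{r+1}$-minor-free graph is not $r$-colorable.
Then for all $t\geq r+1$ and $k$, some $K_t$-minor-free graph has no coloring with $r$ proper colors and $t-1-r$ colors of defect $k$.
\end{proposition}
\begin{proof}
We use induction on $t$, the case $t=r+1$ being the assumption.
Let $J$ be an example for $t$.
Take one copy of $J$, and join each of its vertices to all vertices of its own $k+1$ new copies of $J$.
Every block of the resulting graph lies in a copy of $J$ together with at most one more vertex, so the graph is $K_{t+1}$-minor-free.
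In a coloring with $r$ proper colors and $t-r$ colors of defect $k$, some vertex $v$ of the first copy has one of the latter colors.
One of the copies joined to $v$ avoids this color, contrary to the choice of $J$.
\end{proof}

\end{document}
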